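\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=.9in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\zero}{\hat{0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cx}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\ax}[1]{(\textbf{#1})}
\newcommand{\axG}[1]{(\textbf{#1}$^G$)}
\DeclareMathOperator{\at}{A}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
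\DeclareMathOperator{\GL}{GL}

\title{Geometric posets as quotients of semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bibby proved that geometric posets are the posets of flats of matroid schemes,
and that a translative quotient of a semimatroid is a matroid scheme. We
strengthen the first result by finding an exact converse to the second. A
finite poset is geometric if and only if it is the quotient, by a translative
action of a finite abelian group, of a finite locally geometric semilattice
satisfying the exchange axiom up to translation. The same construction realizes
every geometric poset by subtori in a Zariski open subset of a complex torus.
We then ask when a geometric poset is a quotient of a geometric semilattice,
possibly infinite. In rank at most two it always is. In every higher rank the
question is undecidable, even for a geometric lattice with one element added.
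\end{abstract}

\maketitle

\section{Introduction}

The intersections of finitely many affine hyperplanes form a geometric
semilattice \cite{WW}, whose matroidal counterpart is a semimatroid
\cite{ardila}. In a torus, intersections may be disconnected, and their
components need not form a semilattice. There are two combinatorial models for
this situation. Delucchi and Riedel \cite{DR} pass to the universal cover and
study a semimatroid with a group action. Bibby \cite{bibby} works directly with
the finite poset of components, through \textit{geometric posets} and
\textit{matroid schemes}. The main theorem of \cite{bibby} says that geometric
posets are exactly the posets of flats of matroid schemes. A translative
quotient of a semimatroid is a matroid scheme, but some matroid schemes are not
such quotients \cite[Thm.~14.1, Ex.~14.2]{bibby}.

In this paper, we extend Bibby's theorem to an equivalence between the two
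models, and we show where that equivalence has to stop (see
Figure~\ref{fig:summary}). Using \textit{covers}
(Definition~\ref{def:cover}), we prove that:
\begin{enumerate}[$\bullet$]
\item a poset is geometric if and only if it is a translative quotient, by a
finite abelian group, of a finite locally geometric semilattice satisfying the
exchange axiom \textit{up to translation} (Theorem~\ref{thm:main}), and
similarly for every matroid scheme (Corollary~\ref{cor:schemes});
\item every geometric poset is the poset of layers of an arrangement of
subtori, of varying codimensions, in a Zariski open subset of a complex torus
(Theorem~\ref{thm:tori});
\item in rank at most two the words ``up to translation'' can be dropped, at
the cost of allowing infinite groups and semilattices
(Theorem~\ref{thm:ranktwo});
\item in each rank $r\geq3$, no algorithm decides whether they can be dropped
(Theorem~\ref{thm:undecidable}).
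\end{enumerate}
In particular, no algorithmically checkable axioms, added to those of a matroid
scheme, can single out the quotients of semimatroids. We also find exactly which
Dowling posets are geometric (Theorem~\ref{thm:dowling}). This corrects
\cite[Thm.~16.1]{bibby}, which asserts that all of them are.

Earlier work on translative actions passes from a semilattice to its quotient
\cite{DR,dd,BD,bibby}, and the recent paper \cite{BR} uses Bibby's equivalence
in its original form. Our constructions go from the quotient to the semilattice.
They start from the underlying matroid of a geometric poset, which extends the
one known for semimatroids \cite{WW,ardila} and for translative actions
\cite{DR}. For posets that are only locally geometric we use the finite groups
of Auinger, Bitterlich and Otto \cite{ABO}; this step is close to Otto's finite
realizations of amalgamation patterns \cite{otto}.

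The strategy of the undecidability proof is that of K\"uhne and Yashfe
\cite{KY1,KY2}, who treated multilinear and entropic matroids. From them we take
the encoding of groups in Dowling-type matroids of rank three, and the use of
generic scalars and an extra free generator to make differences of matrices
invertible. What is added here is the link with quotients of semilattices, the
treatment of infinite and of integral representations, and an encoding by a
complex with a single missing triangle.

\begin{figure}[ht]
\begin{tabular}{lll}
poset & is the poset of flats of a & is the quotient of a\\ \hline
locally geometric & matroid prescheme & finite semilattice with \ax{G1}\\
geometric & matroid scheme & finite semilattice with \ax{G1}, \axG{G2}\\
periodic & quotient of a semimatroid & semilattice with \ax{G1}, \ax{G2}
\end{tabular}
\caption{Three equivalences. The last two classes agree in rank at most two,
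and membership in the last class is undecidable in each higher rank.}
\label{fig:summary}
\end{figure}

\tableofcontents

\section{Poset terminology and notation}

Our posets have a minimum $\zero$, a bounded rank function $\rho$ and finite
lower intervals $P_{\leq x}$. The letter $P$ always denotes a finite poset. We
write $\at(P)$ for the set of atoms and $\at(x)$ for the set of atoms below $x$.
The set of minimal upper bounds of $A$ is $\bigvee A$, and
$x\vee y=\bigvee\{x,y\}$; maximal lower bounds are written with $\wedge$. A
\textbf{semilattice} is a meet-semilattice. Equivalently, any two elements with
an upper bound have a least one.

An atom $a$ is \textbf{transverse} to $x$ if $a\not\leq x$ and
$a\vee x\neq\emptyset$. A finite set $A$ of atoms is \textbf{independent} if
some element of $\bigvee A$ has rank $|A|$.

\begin{definition}[\cite{bibby}]
A poset is \textbf{locally geometric} if it satisfies \ax{G1}, and
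\textbf{geometric} if it also satisfies the exchange axiom \ax{G2}:
\begin{enumerate}
\item[\ax{G1}] every lower interval is a geometric lattice.
\item[\ax{G2}] if $A$ is independent and $|A|>\rho(x)$, then some $a\in A$ is
transverse to $x$.
\end{enumerate}
\end{definition}

A \textbf{simplicial poset} $S$ is one whose lower intervals are Boolean. We
write $|x|=|\at(x)|$ for its rank function and keep $\rho$ for the function in
the next definition.

\begin{definition}[\cite{bibby}]
A \textbf{matroid prescheme} $\M=(S,\rho)$ is a finite simplicial poset with a
function $\rho:S\to\Z_{\geq0}$ satisfying \ax{M1}--\ax{M4}, and a
\textbf{matroid scheme} also satisfies \ax{M5}:
\begin{enumerate}
\item[\ax{M1}] $\rho(x)\leq|x|$.
\item[\ax{M2}] $\rho$ is order-preserving.
\item[\ax{M3}] if $u\in x\vee y$, then
$\rho(u)+\rho(x\wedge y)\leq\rho(x)+\rho(y)$.
\item[\ax{M4}] if $\ell\in x\wedge y$ and $\rho(\ell)=\rho(x)$, then
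$x\vee y\neq\emptyset$.
\item[\ax{M5}] if $\rho(x)<\rho(y)$, then some $a\in\at(y)$ is transverse to $x$.
\end{enumerate}
\end{definition}

If $S$ is instead the face poset of a finite-dimensional, possibly infinite,
simplicial complex, then \ax{M1}--\ax{M5} define a \textbf{semimatroid}. We say
\textbf{presemimatroid} when only \ax{M1}--\ax{M4} are required.

We use the following facts from \cite[\S5]{bibby}. Above each $x\in S$ there is
a largest element $\cl(x)$ with the same value of $\rho$, and $\cl$ is a closure
operator. Its fixed points form the \textbf{poset of flats} $F(\M)$, ranked by
$\rho$. For a flat $x$, the interval $F(\M)_{\leq x}$ is the lattice of flats of
the matroid $(S_{\leq x},\rho)$.

\begin{theorem}[{\cite[Thm.~11.6]{bibby}}]\label{thm:bibby}
The finite geometric (resp.\ locally geometric) posets are, up to isomorphism,
the posets of flats of matroid schemes (resp.\ preschemes). In each case there
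is a unique simple one with a given poset of flats.
\end{theorem}

\section{The underlying matroid}

We first show that \ax{G2} amounts to the existence of one matroid containing
all the local ones. For an abelian arrangement, it is the matroid of directions
of the subgroups.

\begin{definition}
Let $P$ be locally geometric. A matroid $M$ on $\at(P)$ is an
\textbf{underlying matroid} of $P$ if:
\begin{enumerate}
\item[\ax{D1}] $\rk_M(A)=\rho(x)$ whenever $A\subseteq\at(P)$ and
$x\in\bigvee A$.
\item[\ax{D2}] $a\vee x\neq\emptyset$ whenever $a$ is an atom outside the flat
$\pi x:=\cl_M(\at(x))$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:matroid}
A locally geometric poset $P$ is geometric if and only if it has an underlying
matroid. The independent sets of this matroid are those of $P$.
\end{proposition}
\begin{proof}
Let $M$ be an underlying matroid. By \ax{D1}, independent sets of $P$ are
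independent in $M$, and $\pi x$ has rank $\rho(x)$. An independent set of size
greater than $\rho(x)$ therefore contains an atom outside $\pi x$, which is
transverse to $x$ by \ax{D2}. This proves \ax{G2}. If $I\cup\{a\}$ is
independent in $M$, with $a\notin I$ and $x\in\bigvee I$, then
$a\notin\cl_M(I)=\pi x$, so $I\cup\{a\}$ has an upper bound. By induction and
\ax{D1}, every independent set of $M$ is independent in $P$.

Conversely, let $P$ be geometric. By \ax{G1}, subsets of independent sets are
independent. Let $I,J$ be independent with $|I|<|J|$, and let $x\in\bigvee I$
have rank $|I|$. Some $a\in J$ is transverse to $x$, and any $u\in x\vee a$ is
an element of $\bigvee(I\cup\{a\})$ of rank $|I|+1$. So the independent sets
form a matroid $M$.

If $x\in\bigvee A$, then $A$ contains an independent set of size $\rho(x)$ by
\ax{G1}. It contains no larger one by \ax{G2}, since no element of $A$ is
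transverse to $x$. This is \ax{D1}. Finally, let $a\notin\pi x$ and let
$I\subseteq\at(x)$ be independent of size $\rho(x)$. Then $I\cup\{a\}$ is
independent, and only $a$ can be transverse to $x$. So \ax{G2} gives \ax{D2}.
\end{proof}

\begin{lemma}\label{lem:pi}
Let $P$ be geometric, and let $\Fl$ be the lattice of flats of its underlying
matroid. The map $\pi:P\to\Fl$ preserves order and rank. Moreover:
\begin{enumerate}
\item if $x\in\bigvee A$ for $A\subseteq\at(P)$, then $\pi x=\cl_M(A)$, and if
$z\in x\vee y$, then $\pi z=\pi x\vee\pi y$;
\item if $y\leq x$ and $\pi z\leq\pi y$, then $z\leq x$ if and only if $z\leq y$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x\in\bigvee A$, then $A\subseteq\at(x)$ and both sets have rank $\rho(x)$.
This gives the first claims, and the claim on $z\in x\vee y$ follows by taking
$A=\at(x)\cup\at(y)$. For (2), suppose $z\leq x$. The join of $y$ and $z$ in
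$P_{\leq x}$ has image $\pi y$, so it has the rank of $y$ and equals $y$.
\end{proof}

\section{Covers}

An action of a group $G$ on a poset $L$ is \textbf{translative} if
$\xi\vee g\xi\neq\emptyset$ implies $g\xi=\xi$. The set $L/G$ of orbits is
ordered by $G\xi\leq G\eta$ if $g\xi\leq\eta$ for some $g$. For a simplicial
complex, these notions agree with those of \cite[\S14]{bibby}.

\begin{definition}\label{def:cover}
A \textbf{cover} of $P$ is a locally geometric semilattice $L$ with a
translative action of a group $G$ and an isomorphism $L/G\cong P$. The cover is
\textbf{finite} if $L$ and $G$ are finite, and \textbf{geometric} if $L$
satisfies \ax{G2}. A poset with a geometric cover is \textbf{periodic}.
\end{definition}

The quotient map $q:L\to P$ of a cover has two basic properties:
\begin{enumerate}
\item[\ax{Q1}] $q$ restricts to an isomorphism $L_{\leq\xi}\to P_{\leq q\xi}$
for every $\xi$.
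\item[\ax{Q2}] if $q\xi\leq y$, then $y=q\eta$ for some $\eta\geq\xi$.
\end{enumerate}
Indeed, \ax{Q2} and the surjectivity in \ax{Q1} restate the definition of the
order on $L/G$. If $\eta,\eta'\leq\xi$ and $g\eta\leq\eta'$, then translativity
gives $g\eta=\eta$, which proves the rest of \ax{Q1}. Conversely, if a
surjection $q:L\to P$ satisfies \ax{Q1} and its fibers are the $G$-orbits, then
the action is translative and $L/G\cong P$.

The exchange axioms \textbf{up to translation} are the following conditions, on
a cover and on a presemimatroid with a $G$-action respectively.
\begin{enumerate}
\item[\axG{G2}] if $A$ is independent and $|A|>\rho(\xi)$, then $g\alpha$ is
transverse to $\xi$ for some $\alpha\in A$, $g\in G$.
\item[\axG{M5}] if $\rho(X)<\rho(Y)$, then $gy$ is transverse to $X$ for some
vertex $y\in Y$ and some $g\in G$.
\end{enumerate}

\begin{lemma}\label{lem:cover}
Let $L$ be a cover of $P$. Then $P$ is locally geometric, and:
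\begin{enumerate}
\item for an atom $\alpha$, the atom $q\alpha$ is transverse to $q\xi$ if and
only if some $g\alpha$ is transverse to $\xi$;
\item $P$ is geometric if and only if $L$ satisfies \axG{G2};
\item if $L$ is geometric and $\alpha$ is an atom with
$q\alpha\notin\pi(q\xi)$, then $\alpha$ is transverse to $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from \ax{Q1}. For (1), lift an upper bound of $q\alpha$
and $q\xi$ to some $\eta\geq\xi$, and take the atom of $L_{\leq\eta}$ over
$q\alpha$. The converse is \ax{Q1} at an upper bound of $g\alpha$ and $\xi$. By
\ax{Q1}, the independent sets of $P$ are the (injective) images of those of $L$,
so (1) implies (2).

For (3), choose an independent set $I\subseteq\at(q\xi)$ of size $\rho(\xi)$.
Then $I\cup\{q\alpha\}$ is independent, and by \ax{Q2} and \ax{Q1} it lifts to
an independent set containing $\alpha$. Some member $\beta$ of this lift is
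transverse to $\xi$. By (1), $q\beta\notin I$, so $\beta=\alpha$.
\end{proof}

Next we pass from posets to matroid schemes, which need not be simple.

\begin{proposition}\label{prop:complex}
Let $\M=(S,\rho)$ be a matroid prescheme and $(L,G)$ a cover of $F(\M)$. There
is a presemimatroid $\cx$ with a translative, rank-preserving $G$-action such
that $\cx/G\cong\M$. It is finite if $L$ is finite, and it is a semimatroid if
$L$ is geometric.
\end{proposition}
\begin{proof}
Give $\cx=\{(s,\xi)\in S\times L\colon q\xi=\cl(s)\}$ the product order, put
$\rho(s,\xi)=\rho(s)$, and let $G$ act on the second coordinate. The projection
to $S$ is surjective, satisfies \ax{Q1}, and has the orbits as fibers. So $\cx$
is a simplicial poset satisfying \ax{M1}--\ax{M3}, the action is translative,
and $\cx/G\cong\M$.

An element $(s,\xi)$ is determined by the atoms $(a,\alpha)$ below it: $\xi$ is
the join of the elements $\alpha$ in $L$, and then $s$ is the join of the
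elements $a$ in $S_{\leq q\xi}$. Thus $\cx$ is a simplicial complex. Let
$X=(s,\xi)$ and $Y=(t,\eta)$. If $\rho(X\cap Y)=\rho(X)$, then the second
coordinate of $X\cap Y$ is $\xi$. Hence $\xi\leq\eta$, and $(q\eta,\eta)$ is an
upper bound of $X$ and $Y$. This is \ax{M4}.

Suppose $L$ is geometric and $\rho(X)<\rho(Y)$. A basis of the matroid on $Y$
consists of vertices $(a,\alpha)$ whose second coordinates form an independent
set of size $\rho(Y)$ in $L$. One such $\alpha$ is transverse to $\xi$, with
common upper bound $\zeta$, say. Then $(a,\alpha)\notin X$, and both lie below
$(q\zeta,\zeta)$. This is \ax{M5}.
\end{proof}

\begin{remark}\label{rmk:periodic}
Conversely, the flats of a semimatroid form a geometric semilattice \cite{DR},
and closure commutes with a group action. So the flats of a semimatroid with a
translative cofinite action give a geometric cover of the poset of flats of the
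quotient. Therefore a matroid scheme $\M$ is a translative quotient of a
semimatroid if and only if $F(\M)$ is periodic.
\end{remark}

\section{Finite covers}\label{sec:finite}

By Lemma~\ref{lem:cover}, what remains for our main theorem is to construct
covers. For a geometric poset, the underlying matroid gives an explicit one.

Let $P$ be geometric, with $\pi:P\to\Fl$ as in Lemma~\ref{lem:pi}, and put
$P^+=P\setminus\{\zero\}$. For $F\in\Fl$ let
\[D_F=\{(z,H)\in P^+\times\Fl\colon H\not\geq F\},
\qquad\text{so that}\qquad D_{F\vee F'}=D_F\cup D_{F'}.\]
For $z\in P^+$ let $B_z=\{(z,H)\colon H\not\geq\pi z\}$. These sets are pairwise
disjoint and nonempty, and
\begin{equation}\label{eq:free}
B_z\subseteq D_F\ \text{ if }\pi z\leq F,\qquad\qquad
(z,F)\in B_z\setminus D_F\ \text{ if }\pi z\not\leq F.
\end{equation}
We write $[z\leq x]$ for $1$ if $z\leq x$ and for $0$ otherwise.

\begin{proposition}\label{prop:abelian}
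For every prime $p$, a geometric poset has a finite cover whose group is an
elementary abelian $p$-group.
\end{proposition}
\begin{proof}
Write $\sigma_z(f)$ for the sum of the values of a function $f$ on $B_z$. Let
$L$ be the set of pairs $(x,f)$, where $x\in P$ and $f:D_{\pi x}\to\FF_p$
satisfies
\begin{equation}\label{eq:sums}
\sigma_z(f)=[z\leq x]\qquad\text{for all }z\in P^+\text{ with }\pi z\leq\pi x.
\end{equation}
Put $(y,f')\leq(x,f)$ if $y\leq x$ and $f'$ is the restriction of $f$. The
projection $q:L\to P$ is surjective because the sets $B_z$ are disjoint and
nonempty. If $(x,f)\in L$ and $y\leq x$, then the restriction of $f$ to
$D_{\pi y}$ satisfies \eqref{eq:sums} for $y$, by Lemma~\ref{lem:pi}(2). Hence
\ax{Q1} holds. Since $D_{\pi\zero}=\emptyset$, the poset $L$ has a minimum, and
it is locally geometric.

Let $G$ be the group of functions $g:P^+\times\Fl\to\FF_p$ with $\sigma_z(g)=0$
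for all $z$. It acts on $L$ by adding $g|_{D_{\pi x}}$ to $f$. Given $(x,f)$ and
$(x,f')$, extend $f'-f$ by zero. Then, for each $z$ with $\pi z\not\leq\pi x$,
change the value at $(z,\pi x)$ to make $\sigma_z$ vanish. By \eqref{eq:free},
the result is an element of $G$ carrying $(x,f)$ to $(x,f')$. So the fibers of
$q$ are the orbits.

Finally, let $(z,f)$ and $(z',f')$ be minimal upper bounds of the same two
elements, lying over $x$ and $y$. By \ax{Q1}, $z,z'\in x\vee y$, so
$\pi z=\pi z'=\pi x\vee\pi y$. The functions $f$ and $f'$ agree on
$D_{\pi x}\cup D_{\pi y}$, which is their whole domain. If $z\neq\zero$, then
\[[z\leq z']=\sigma_z(f')=\sigma_z(f)=1.\]
So $z\leq z'$ in any case, and these elements have equal rank. Thus
$(z,f)=(z',f')$, and $L$ is a semilattice.
\end{proof}

Without \ax{G2} there is no underlying matroid. We use instead the main result
of \cite{ABO}. For a finite connected graph, it provides a finite group $G_0$
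generated by the oriented edges, with reverse edges inverse to each other, such
that the following hold. Each $g\in G_0$ has a unique minimal set of edges
needed to express it, called its content. Each path from $u$ to $v$ has the same
value in $G_0$ as some path from $u$ to $v$ using only edges of that content. In
particular, if two paths from $u$ to $v$ have the same value, then so does a
path from $u$ to $v$ using only edges common to both.

\begin{proposition}\label{prop:local}
Every finite locally geometric poset has a finite cover.
\end{proposition}
\begin{proof}
Let $\HH$ be the Hasse diagram of $P$, and $\HH_x$ that of $P_{\geq x}$. Each
$\HH_x$ is connected. Since lower intervals are lattices, the components of
$\HH_x\cap\HH_y$ are the graphs $\HH_z$ with $z\in x\vee y$.

Take $G_0$ as above for $\HH$. Form the graph on $G_0\times P$ with an edge from
$(g,u)$ to $(ge,v)$ for each oriented edge $e$ from $u$ to $v$. A component
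$\widetilde\HH$ is a finite regular covering graph of $\HH$; let $G$ be its deck
group. Let $L$ consist of the pairs $(x,C)$, where $C$ is a component of the
preimage of $\HH_x$ in $\widetilde\HH$. Put $(x,C)\leq(y,D)$ if $x\leq y$ and
$D\subseteq C$. The projection to $P$ satisfies \ax{Q1}, and its fibers are the
$G$-orbits.

Suppose $(x,C)$ and $(y,C')$ have an upper bound, so that
$C\cap C'\neq\emptyset$. Two vertices of $C\cap C'$ are joined by a path in $C$
and by a path in $C'$. The projections of these paths have the same ends and the
same value in $G_0$. So the two vertices are joined by the lift of a path in
$\HH_x\cap\HH_y$. Thus $C\cap C'$ is connected, and it is a component of the
preimage of one $\HH_z$ with $z\in x\vee y$. Any upper bound $(u,D)$ has
$D\subseteq C\cap C'$, hence $u\geq z$. Therefore $(z,C\cap C')$ is the least
upper bound.
\end{proof}

\begin{theorem}\label{thm:main}
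For a finite poset $P$ and a prime $p$, the following are equivalent.
\begin{enumerate}
\item $P$ is geometric.
\item $P$ is isomorphic to the poset of flats of a matroid scheme.
\item $P$ is locally geometric and has an underlying matroid.
\item $P$ has a cover satisfying \axG{G2}.
\item $P$ has a finite cover satisfying \axG{G2} whose group is an elementary
abelian $p$-group.
\end{enumerate}
Likewise, $P$ is locally geometric if and only if it is the poset of flats of a
matroid prescheme, if and only if it has a finite cover.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:bibby} and Proposition~\ref{prop:matroid} give
$(1)\Leftrightarrow(2)\Leftrightarrow(3)$. Proposition~\ref{prop:abelian} and
Lemma~\ref{lem:cover}(2) give $(1)\Rightarrow(5)\Rightarrow(4)\Rightarrow(1)$.
The last statement follows from Theorem~\ref{thm:bibby},
Proposition~\ref{prop:local} and Lemma~\ref{lem:cover}.
\end{proof}

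\begin{corollary}\label{cor:schemes}
Matroid preschemes are exactly the translative quotients of finite
presemimatroids by finite groups. Matroid schemes are exactly the translative
quotients of finite presemimatroids satisfying \axG{M5} by elementary abelian
$p$-groups.
\end{corollary}
\begin{proof}
Let $\cx$ be a finite presemimatroid with a translative, rank-preserving action.
Its face poset is a cover of $\cx/G$, so by \ax{Q1} the quotient is simplicial
and satisfies \ax{M1}--\ax{M3}. Given $x,y,\ell$ as in \ax{M4}, choose a face
$Z$ over $\ell$ and faces $X,Y\supseteq Z$ over $x,y$. Then
$\rho(X\cap Y)=\rho(X)$, so $X\cup Y$ is a face and $x\vee y\neq\emptyset$. By
Lemma~\ref{lem:cover}(1), the quotient satisfies \ax{M5} if and only if $\cx$
satisfies \axG{M5}. That every prescheme and every scheme arises as stated
follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:complex}.
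\end{proof}

\section{Arrangements of subtori}

By a subtorus we mean a translate of a closed connected subgroup, algebraic if
the torus is complex. The \textbf{layers} of a finite family of subspaces are
the connected components of its intersections, ordered by reverse inclusion.
Posets of layers of abelian arrangements are geometric \cite{BD,bibby}. A
multiplicative version of Proposition~\ref{prop:abelian} gives a converse, if
codimensions may vary and a closed set may be removed.

\begin{theorem}\label{thm:tori}
Let $P$ be a geometric poset. There are subtori $Y_a$, $a\in\at(P)$, of a
complex torus $\TT$ whose poset of layers contains $P$ as an order ideal. There
is also a Zariski open set $U\subseteq\TT$ such that $P$ is the poset of layers
of the family $Y_a\cap U$ in $U$.
\end{theorem}
\begin{proof}
With the notation of Section~\ref{sec:finite}, let
\[\TT=\Big\{(g,s)\in(\C^\times)^{P^+\times\Fl}\times(\C^\times)^{P^+}\colon
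s_z^2=\prod_{b\in B_z}g(b)\ \text{ for all }z\in P^+\Big\}.\]
Solving each equation for one coordinate $g(b)$ shows that $\TT$ is a torus. Let
$Z_F\subseteq\TT$ be the subgroup where $g=1$ on $D_F$, so that
$Z_F\cap Z_{F'}=Z_{F\vee F'}$. By \eqref{eq:free}, the equation for $z$ reads
$s_z^2=1$ on $Z_F$ if $\pi z\leq F$. Otherwise it can be solved for $g(z,F)$,
leaving $s_z$ free. So the components of $Z_F$ are obtained by prescribing the
signs $s_z$ with $\pi z\leq F$.

For $x\in P$, let $Y_x$ be the component of $Z_{\pi x}$ with signs
$s_z=(-1)^{[z\leq x]}$. If $y\leq x$, then $Y_x\subseteq Y_y$ by
Lemma~\ref{lem:pi}(2). Conversely, if $Y_x\subseteq Y_y$ and $y\neq\zero$, then
$s_y=-1$ on all of $Y_x$. This forces $\pi y\leq\pi x$ and then $y\leq x$.

For $A\subseteq\at(P)$, the intersection $Y_A=\bigcap_{a\in A}Y_a$ is cut out of
$Z_{\cl_M(A)}$ by sign conditions, so it is a union of components of that group.
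If $x\in\bigvee A$, then $Y_x$ is one of them, by Lemma~\ref{lem:pi}(1). In
particular every $Y_x$ is a layer. Now suppose that a component $W$ of some
$Y_A$ contains $Y_x$. Then $A\subseteq\at(x)$. If $y$ is the join of $A$ in
$P_{\leq x}$, then $Y_y$ is a component of $Y_A$ containing $Y_x$, so $W=Y_y$.
Hence the layers $Y_x$ form an order ideal isomorphic to $P$.

Let $U$ be the complement of the union of the other layers. None of these
contains a $Y_x$. As $Y_x$ is irreducible, $Y_x\cap U$ is connected and dense in
$Y_x$. So the sets $Y_x\cap U$ are the layers in $U$, with the same inclusions.
\end{proof}

\section{Periodic posets of rank two}

We now ask when \axG{G2} can be improved to \ax{G2}. In rank two we alternate
between adding missing joins, as in Hall's free extension of planes \cite{hall},
and adding missing symmetries, by an HNN extension.

\begin{theorem}\label{thm:ranktwo}
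Every geometric poset of rank at most two is periodic.
\end{theorem}
\begin{proof}
In rank at most one, $P$ is a geometric cover of itself. Assume the rank is two.
A \textit{stage} is a semilattice $X$ with a surjection $q:X\to P$ satisfying
\ax{Q1}, together with a group $G$ acting on $X$ and preserving $q$. Here being
a semilattice means that two distinct atoms have at most one upper bound. Gluing
the maximal intervals of $P$ at their minima gives a stage with trivial group.
We describe two ways to enlarge a stage.

\textit{Adding joins.} For each pair $\{a,b\}$ of distinct atoms of $P$ having
an upper bound, fix one such bound $u_{ab}$. For each pair $\{\alpha,\beta\}$ of
atoms of $X$ lying over such a pair and having no upper bound, attach a new copy
of $P_{\leq u_{ab}}$ along $\{\zero,\alpha,\beta\}$. Two distinct atoms still
have at most one upper bound, and the action of $G$ extends by permuting the
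copies.

\textit{Adding symmetries.} Let $G'$ be the free product of $G$ with the free
group on symbols $t_{\xi\eta}$, one for each pair with $q\xi=q\eta$. The graph
with vertex set $G'/G$, and with an edge from $hG$ to $htG$ for each $h\in G'$
and each symbol $t$, is a tree \cite{serre}. The set $G'\times_GX$ consists of
one copy of $X$ for each vertex. Form $X'$ from it by identifying $[ht,\xi']$
with $[h,\eta']$ whenever $t=t_{\xi\eta}$, $\xi'\leq\xi$, $\eta'\leq\eta$ and
$q\xi'=q\eta'$.

The copies are glued along a tree by isomorphisms of lower intervals. Hence each
copy embeds in $X'$ as an order ideal, and \ax{Q1} holds. Moreover, an element
of two copies lies in every gluing interval on the path between them. Suppose
distinct atoms $\alpha,\beta$ have upper bounds in two copies. Every gluing
interval on the path contains $\alpha$ and $\beta$, so its top is their unique
upper bound in both adjacent copies. The two given bounds are therefore equal.
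So $(X',G')$ is a stage containing $(X,G)$, and $t_{\xi\eta}\xi=\eta$ in $X'$.

Apply the two steps alternately, and let $(L,G)$ be the union of the resulting
sequence of stages. The fibers of $q$ are now the orbits, so $L$ is a cover.
Axiom \ax{G2} needs checking only for an atom $\gamma$ and an independent pair.
By \ax{G2} for $P$, some member $\alpha$ of the pair has $q\alpha$ transverse to
$q\gamma$. Then $\alpha\neq\gamma$, and the first step has given them an upper
bound.
\end{proof}

\begin{example}
Infinite covers are needed. Let $P$ have atoms $a,b,c,d$ and two more elements,
$u$ above all four atoms and $v$ above $a$ and $b$. Its underlying matroid is
$U_{2,4}$. Suppose $P$ has a finite geometric cover, and let $n_x=|q^{-1}(x)|$.
By Lemma~\ref{lem:cover}(3), $n_an_c=n_bn_d=n_cn_d=n_u$ and $n_an_b=n_u+n_v$.
The first equations give $n_an_b=n_u$, a contradiction.
\end{example}

\section{Doubled lattices}

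In higher rank, the difficulty already appears for the following posets.

\begin{definition}
For a simple matroid $M$ of rank at least two, the \textbf{doubled lattice}
$P(M)$ is the lattice of flats of $M$ with a second maximal element added above
all the proper flats.
\end{definition}

The poset $P(M)$ is geometric, with underlying matroid $M$. Its upper intervals
are geometric as well, so the obstructions below differ from that of
\cite[Ex.~14.2]{bibby}, which comes from a contraction. We compare periodicity
with two further properties. One is having a finite geometric cover, and the
other is the following.

\begin{definition}
A poset is \textbf{toral} if, for some $d\geq1$, it is the poset of layers of a
family of subtori of codimension $d$ in a compact torus, in which every layer of
rank $i$ has codimension $di$.
\end{definition}

For example, abelian arrangements over a compact group have toral posets of
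layers.

\begin{definition}
A \textbf{tripartite complex} is a finite connected simplicial complex $\Delta$,
with vertex set $V_1\sqcup V_2\sqcup V_3$, in which every edge joins two
different parts, every edge lies in a triangle, and every vertex has connected
link. Let $E_{ij}$ be the set of edges between $V_i$ and $V_j$.

The simple matroid $M(\Delta)$ of rank three has as elements the edges of
$\Delta$ and three more elements $b_1,b_2,b_3$. Its lines with more than two
points are the sets $\ell_{ij}=E_{ij}\cup\{b_i,b_j\}$ and the edge sets of the
triangles. For $r\geq3$, let $M_r(\Delta)$ be obtained by adding isthmuses
$b_4,\dots,b_r$, and put $P_r(\Delta)=P(M_r(\Delta))$.
\end{definition}

Any two of the listed lines share at most one point, so they do define a
matroid. In any simplicial complex, a \textbf{hollow triangle} is a set of three
pairwise adjacent vertices that is not a face. The edges of a hollow triangle of
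$\Delta$ form a basis of $M(\Delta)$.

The proof of the next result passes through partition representations
\cite{matus}, here allowed to be infinite. Its middle part is a version of the
generalized associativity theorem for quasigroups \cite{ABH}; compare
\cite{KY2}.

\begin{proposition}\label{prop:holonomy}
If $P_r(\Delta)$ is periodic or toral, then some homomorphism from
$\pi_1(\Delta)$ to a group is nontrivial on every hollow triangle. The target
can be taken to be finite if $P_r(\Delta)$ has a finite geometric cover, and to
be $\GL_d(\R)$ if $P_r(\Delta)$ is toral.
\end{proposition}
\begin{proof}
We first produce a set $\Omega$ with $|\Omega|\geq2$, and maps
$\Omega\to X_e$, $\omega\mapsto\omega_e$, for $e\in M(\Delta)$, such that:
\begin{enumerate}
\item[\ax{P1}] for each basis $\{e,e',e''\}$, the map
$\Omega\to X_e\times X_{e'}\times X_{e''}$ is bijective.
\item[\ax{P2}] for each circuit $\{e,e',e''\}$, the value $\omega_{e''}$ is
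determined by $\omega_e$ and $\omega_{e'}$.
\end{enumerate}

Given a geometric cover $L$, fix $\xi_0\in L$ over the flat $\{b_4,\dots,b_r\}$,
and let $\Omega$ be the set of elements of rank $r$ above $\xi_0$. By \ax{Q2},
$\Omega$ contains elements over both maximal elements of $P_r(\Delta)$. Let
$X_e=q^{-1}(e)$, and let $\omega_e$ be the atom below $\omega$ that lies over
$e$. By Lemma~\ref{lem:cover}(3), applied three times, any three atoms over a
basis have a join with $\xi_0$. This join has rank $r$ and is unique, which
gives \ax{P1}. For a circuit, $\omega_{e''}$ is the atom over $e''$ below the
join of $\omega_e$ and $\omega_{e'}$, which gives \ax{P2}.

Given instead a toral realization, let $T_e$ be the tangent space of the
subtorus $e$ at a point of a maximal layer. For every set $A$ of atoms,
$\bigcap_{e\in A}T_e$ has codimension $d\rk(A)$. Let $\Omega$ be the quotient of
$T_{b_4}\cap\dots\cap T_{b_r}$ (the whole tangent space if $r=3$) by the
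intersection of all the $T_e$. Let $X_e$ be the quotient of $\Omega$ by the
subspace induced by $T_e$. Then $\dim\Omega=3d$ and $\dim X_e=d$, and \ax{P1}
and \ax{P2} follow by counting dimensions.

In either case, identify $\Omega$ with $X_{b_1}\times X_{b_2}\times X_{b_3}$,
and write $X_u=X_{b_i}$ for $u\in V_i$. For an edge $e=uv$, the value $\omega_e$
is a function on $X_u\times X_v$ by \ax{P2}. Each of its level sets is the graph
of a bijection $X_u\to X_v$: either coordinate can be prescribed, by \ax{P1},
and it determines the other, by \ax{P2}. Let $\Phi_{uv}$ be the set of these
bijections, so that $\Phi_{vu}=\Phi_{uv}^{-1}$. In particular all the $X_u$ have
the same cardinality, which is at least two.

Let $uvy$ be a triangle, in any order, and take $\varphi\in\Phi_{uv}$ and
$\psi\in\Phi_{vy}$. On the points $(x,\varphi x,\psi\varphi x)$ of
$X_u\times X_v\times X_y=\Omega$, the values $\omega_{uv}$ and $\omega_{vy}$ are
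constant. Hence so is $\omega_{uy}$, and $\psi\varphi\in\Phi_{uy}$. Applying
this also to $\psi^{-1}$, we get
\begin{equation}\label{eq:triangle}
\psi\,\Phi_{uv}=\Phi_{uy}\qquad\text{for every }\psi\in\Phi_{vy}.
\end{equation}
For $\varphi_1,\varphi_2,\varphi_3\in\Phi_{uv}$, it follows that
$\psi\varphi_2\varphi_1^{-1}\in\Phi_{vy}$, and then
\[\varphi_1\varphi_2^{-1}\varphi_3
=(\psi\varphi_2\varphi_1^{-1})^{-1}(\psi\varphi_3)\in\Phi_{uv}.\]
So $\Phi_{uv}$ is a coset of the subgroup $\Phi_{vu}\Phi_{uv}$ of $\Sym(X_u)$.
By \eqref{eq:triangle} and the connectedness of the link of $u$, this subgroup
does not depend on $v$. Call it $N_u$. Then $\Phi_{uv}=\varphi N_u=N_v\varphi$
for each $\varphi\in\Phi_{uv}$.

Compose the sets $\Phi_{uv}$ along edge paths. The result is unchanged by
removing a backtrack or by moving across a triangle. Loops at $u$ thus define a
homomorphism from $\pi_1(\Delta,u)$ to the normalizer of $N_u$ modulo $N_u$.
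Suppose it were trivial on a hollow triangle $uvy$. Then
$\psi\varphi\in\Phi_{uy}$ for $\varphi\in\Phi_{uv}$ and $\psi\in\Phi_{vy}$. All
the points $(x,\varphi x,\psi\varphi x)$ would then have the same values on a
basis, contradicting \ax{P1} since $|X_u|\geq2$.

If the cover is finite, then $X_u$ is finite. In the toral case, $\Phi_{uv}$
consists of all affine maps with a fixed linear part. Then $N_u$ is the group of
translations, and the homomorphism takes values in $\GL(X_u)$.
\end{proof}

\begin{example}
Let $\Delta$ be the boundary of an octahedron with one open triangle removed. It
is simply connected and has a hollow triangle. So $P_3(\Delta)$, which has $15$
atoms, is neither periodic nor toral.
\end{example}

In the other direction, we build covers from matrices.

\begin{proposition}\label{prop:realize}
Let $V$ be an abelian group with $V\neq2V$. Suppose each edge $e$ of $\Delta$ is
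assigned an automorphism $g_e$ of $V$ such that:
\begin{enumerate}
\item[\ax{U1}] $g_e-g_{e'}$ is invertible for distinct $e,e'\in E_{ij}$.
\item[\ax{U2}] for $(e,e',e'')\in E_{12}\times E_{23}\times E_{13}$, the map
$g_eg_{e'}-g_{e''}$ is zero if these are the edges of a triangle of $\Delta$,
and is invertible otherwise.
\end{enumerate}
Then $P_r(\Delta)$ is periodic. If $V=\Z^d$, then $P_r(\Delta)$ is also toral
and has a finite geometric cover.
\end{proposition}
\begin{proof}
Let $M=M_r(\Delta)$. After replacing $V$ by a finite power, we may assume that
$\dim_{\FF_2}V/2V\geq m$, where $2^m$ exceeds the number of hyperplanes of $M$.
On $\Lambda=V^r$ define
\[\lambda_{b_i}(x)=x_i,\qquad
\lambda_e(x)=x_i-g_ex_j\quad\text{for }e\in E_{ij},\ i<j.\]
We claim that the maps $\lambda_e$ indexed by a basis of $M$ give an isomorphism
$\Lambda\to V^r$, and that the common kernel of two members of a three-element
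circuit lies in the kernel of the third.

The isthmuses may be ignored. By \ax{U1}, any two elements of $\ell_{ij}$ give
an invertible map in the variables $x_i,x_j$. Any element outside $\ell_{ij}$
involves the third variable with an invertible coefficient. This settles all
triples with two elements in one $\ell_{ij}$. The remaining triples lie in
$E_{12}\times E_{23}\times E_{13}$, and for them the claim follows from \ax{U2}
and the identity
\[\lambda_{e''}(x)-\lambda_e(x)-g_e\lambda_{e'}(x)=(g_eg_{e'}-g_{e''})x_3.\]

For a flat $F$, put $\Lambda_F=\bigcap_{e\in F}\ker\lambda_e$. By the claim, any
basis of $F$ gives the same intersection. Hence $\Lambda_F$ is a direct summand
isomorphic to $V^{r-\rk F}$, we have
$\Lambda_{F\vee F'}=\Lambda_F\cap\Lambda_{F'}$, and
$\Lambda_F+\ker\lambda_e=\Lambda$ for $e\notin F$. Let $L$ be the set of cosets
of all the $\Lambda_F$, ordered by reverse inclusion. Its lower intervals are
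those of the lattice of flats. It is a semilattice, since a nonempty
intersection of two members is a member. It satisfies \ax{G2}: an independent
set of more than $\rk F$ atoms contains a coset of some $\ker\lambda_e$ with
$e\notin F$, and this is transverse to every coset of $\Lambda_F$.

For each hyperplane $H$, choose an $m$-dimensional subspace of the image of
$\Lambda_H$ in $\Lambda/2\Lambda$. A proportion $2^{-m}$ of the linear
functionals on the span of all these subspaces vanishes on any given one. So
some homomorphism $\chi:\Lambda\to\FF_2$ is nonzero on every $\Lambda_H$. The
group $G=\ker\chi$ acts translatively on $L$ by addition. Its orbits on the
cosets of $\Lambda_F$ correspond to $\Lambda/(G+\Lambda_F)$. There is one orbit
when $F$ is proper, and there are two when $F$ is the top flat. Thus
$L/G\cong P_r(\Delta)$.

Now let $V=\Z^d$. The hypotheses also hold for $V/2V$, which gives a finite
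geometric cover. In the torus $(\Lambda\otimes\R)/G$, let $Y_e$ be the image of
$(\ker\lambda_e)\otimes\R$. Since $G+\ker\lambda_e=\Lambda$, the preimage of
$Y_e$ is $\{x\colon\lambda_e(x)\in\Z^d\}$. Let $A$ be a set of atoms with
closure $F$. By the claim, the maps indexed by a basis $I\subseteq A$ of $F$
send $\Lambda$ onto $V^I$. So the preimage of $\bigcap_{e\in A}Y_e$ is
$\Lambda+\Lambda_F\otimes\R$. Its components correspond to the cosets of
$\Lambda_F$ and have codimension $d\rk F$. The poset of layers is therefore
$L/G$.
\end{proof}

\section{Undecidability}

We use three classical facts. There is a finitely presented group with
undecidable word problem (Novikov and Boone; see \cite{boone}). There is a
finitely presented group for which no algorithm decides whether a word survives
in some finite quotient (Slobodskoi; see \cite[Thm.~2.1]{BW}). Finitely
generated linear groups are residually finite \cite{malcev}.

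\begin{theorem}\label{thm:undecidable}
Fix $r\geq3$. From a finite presentation of a group $\Gamma$ and a word $w$, one
can compute a doubled lattice $P$ of rank $r$ such that:
\begin{enumerate}
\item $P$ is periodic if and only if $w\neq1$ in $\Gamma$;
\item $P$ has a finite geometric cover if and only if $P$ is toral, if and only
if $w$ survives in a finite quotient of $\Gamma$.
\end{enumerate}
Hence all three properties are undecidable for geometric posets of rank $r$. It
is also undecidable whether a simple matroid scheme of rank $r$ is a translative
quotient of a semimatroid.
\end{theorem}
\begin{proof}
\textit{The construction.} Add to the presentation a generator $t$ and the
relator $[w,t]=wtw^{-1}t^{-1}$. Triangulate the presentation complex, and
subdivide barycentrically until there are no hollow triangles and some closed
triangle lies inside the open cell of the new relator. Remove the interior of
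that triangle. The resulting complex $K$ has
$\pi_1(K)\cong\Gamma*\langle t\rangle$. It has exactly one hollow triangle
$\tau$, which represents a conjugate of $[w,t]^{\pm1}$.

Let $\Delta$ have vertices $k_i$, for $k$ a vertex of $K$ and $i=1,2,3$. Its
faces are the subsets of the triples $\{k_1,l_2,m_3\}$ such that $\{k,l,m\}$ is
a face of $K$, with repetitions allowed. The link of $k_1$ is connected, since
it contains the edge $k_2k_3$ and each of its other vertices is adjacent to an
end of that edge. The same holds for $k_2$ and $k_3$, so $\Delta$ is a
tripartite complex. Its hollow triangles are the triples $\{k_1,l_2,m_3\}$ with
$\{k,l,m\}=\tau$. We take $P=P_r(\Delta)$.

\textit{From $P$ to $w$.} For a face $\sigma$ of $K$, the subcomplex
$\Delta_\sigma$ on the vertices over $\sigma$ is a join of three nonempty
discrete sets, so it is simply connected. We can therefore build a map
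$K\to\Delta$, cell by cell, that sends each $\sigma$ into $\Delta_\sigma$ and
sends $\tau$ homeomorphically to a hollow triangle. If $P$ is periodic or toral,
compose the induced map on $\pi_1$ with the homomorphism of
Proposition~\ref{prop:holonomy}. The composite is nontrivial on $[w,t]$, hence
on $w$. So $w\neq1$ in $\Gamma$. If $P$ has a finite geometric cover or is
toral, then $w$ survives in a finite or linear quotient of $\Gamma$, and hence
in a finite one.

\textit{From $w$ to $P$.} Let $Q$ be a quotient of $\Gamma$ in which $w\neq1$.
The orbits of $w$ on $Q$ are infinite paths or cycles of length at least two. So
there is a coloring $c:Q\to\{0,1,2\}$ with $c(wx)\neq c(x)$ for all $x$. Let $R$
be a commutative ring with a unit $\theta$ such that $1-\theta$ and $1-\theta^2$
are units. Define a representation $\Psi$ of $\Gamma*\langle t\rangle$ on the
functions $Q\to R$, in which $\Gamma$ acts by translation and $t$ multiplies by
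$\theta^{c(x)}$. Then $\Psi([w,t])$ multiplies by a function with values in
$\{\theta^{\pm1},\theta^{\pm2}\}$. Hence $1-\Psi([w,t])^{\pm1}$ is invertible.

Using a spanning tree of $K$, label its oriented edges by elements $h_{kl}$ of
the image of $\Psi$, and put $h_{kk}=1$. Then $h_{kl}h_{lm}=h_{km}$ when
$\{k,l,m\}$ is a face, while $h_{kl}h_{lm}h_{km}^{-1}$ is conjugate to
$\Psi([w,t])^{\pm1}$ when $\{k,l,m\}=\tau$. Given invertible scalars $\zeta_u$,
one for each vertex $u$ of $\Delta$, put
\[g_e=\zeta_{k_i}^{-1}\zeta_{l_j}h_{kl}
\qquad\text{for the edge }e=k_il_j,\ i<j.\]
If $e,e',e''$ bound a triangle, then $g_eg_{e'}=g_{e''}$. If they bound a hollow
triangle, then the scalars cancel and $g_eg_{e'}-g_{e''}$ is invertible. In
every other instance of \ax{U1} or \ax{U2}, the ratio $g_eg_{e'}^{-1}$ or
$g_eg_{e'}g_{e''}^{-1}$ has the form $\zeta^\nu h$. Here $h$ lies in the image
of $\Psi$, and $\zeta^\nu=\prod_u\zeta_u^{\nu_u}$ for a nonzero vector $\nu$
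with entries in $\{0,\pm1\}$. It remains to choose the scalars so that every
such $1-\zeta^\nu h$ is invertible.

For general $Q$, take $R=\FF_4$ and $\theta$ of order three. Let $V$ be the
group of formal Laurent series in $z$ with coefficients in $R^Q$. Number the
vertices of $\Delta$, and take $\zeta_u=z^{2^j}$ for the $j$th vertex $u$. Then
$\zeta^\nu=z^n$ with $n\neq0$. For $n>0$, a geometric series inverts $1-z^nh$.
For $n<0$, write $1-z^nh=-z^nh(1-z^{-n}h^{-1})$. Since $V$ is a nonzero
$\FF_2$-vector space, Proposition~\ref{prop:realize} shows that $P$ is periodic.
Taking $Q=\Gamma$ completes (1).

For finite $Q$, we use that $1-\mu$ is a unit among the algebraic integers
whenever $\mu$ is a root of unity whose order has two distinct prime factors
\cite[Prop.~2.8]{washington}. Let $\theta$ be a primitive $15$th root of unity.
The image of $\Psi$ consists of monomial matrices whose nonzero entries are
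powers of $\theta$, so it has some finite order $n$. Let each $\zeta_u$ be a
root of unity whose order is a product of two primes, where all these primes are
distinct and do not divide $n$. Let $R$ be the ring generated by $\theta$ and
the $\zeta_u$, and let $V=R^Q\cong\Z^d$. Every eigenvalue of $\zeta^\nu h$ is a
root of unity whose order has at least two prime factors. So
$\det(1-\zeta^\nu h)$ is a unit of $R$. By Proposition~\ref{prop:realize}, $P$
is toral and has a finite geometric cover. This completes (2).

Undecidability now follows from the first two facts recalled above. The last
statement follows from Remark~\ref{rmk:periodic}, since the simple matroid
scheme of $P$ is computable: it consists of the pairs $(A,x)$ with
$x\in\bigvee A$ \cite[\S11]{bibby}.
\end{proof}

\begin{remark}
The codimension $d$ is not bounded in this proof. The theorem makes no claim
about realizability by ordinary toric arrangements, where $d=1$.
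\end{remark}

\section{Dowling posets}

We end with the Dowling posets $D_n(G,T)$ of \cite{BG}, where $G$ is a finite
group and $T$ is a finite $G$-set. An element consists of a subset
$Z\subseteq\{1,\dots,n\}$, a map $z:Z\to T$, a partition of the complement of
$Z$, and a map $b$ from each block to $G$, taken up to right multiplication. Its
rank is $n$ minus the number of blocks. One moves up by merging two blocks, or
by moving a block into $Z$ with $z(i)=b(i)t$ for some $t\in T$.

There are two kinds of atoms. The atom $a_i^t$ lies below the elements with
$z(i)=t$. The atom $a_{ij}(g)$ lies below those with $z(i)=gz(j)$, and those
with $i,j$ in one block and $b(i)=gb(j)$. Dowling posets are locally geometric
\cite[Thm.~A]{BG}, so they have finite covers by Theorem~\ref{thm:main}. They
need not be geometric.

\begin{theorem}\label{thm:dowling}
Let $n\geq2$, and let $N\subseteq G$ consist of the identity and the elements
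with no fixed point in $T$. Then $D_n(G,T)$ is geometric if and only if $N$ is a
subgroup.
\end{theorem}
\begin{proof}
Suppose $i,j$ lie in one block of $x$, with $b(i)=hb(j)$. If $g\neq h$, then an
upper bound of $x$ and $a_{ij}(g)$ must have $i,j\in Z$ and $gz(j)=hz(j)$.
Conversely, any fixed point of $g^{-1}h$ gives such a bound. So for all $g$,
\begin{equation}\label{eq:dowling}
a_{ij}(g)\text{ is transverse to }x\iff g^{-1}h\notin N.
\end{equation}
The set $N$ is closed under inversion and conjugation. If it is not a subgroup,
choose $g,h\in N$ with $g^{-1}h\notin N$. By \eqref{eq:dowling}, the pair
$\{a_{12}(g),a_{12}(h)\}$ is independent, and neither member is transverse to
$a_{12}(1)$. So \ax{G2} fails.

If $N$ is a subgroup, it is normal. Reducing $b$ modulo $N$ and forgetting the
values of $z$ gives a map $x\mapsto\bar x$ to the Dowling lattice of $G/N$,
which preserves order and rank. We claim that an atom $a$ is transverse to $x$
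if and only if $\bar a\not\leq\bar x$. If all indices of $a$ lie in $Z$, both
conditions fail. If $a$ has two indices in one block, the claim is
\eqref{eq:dowling}. In the remaining cases both conditions hold, since we may
merge two blocks, or move a block into $Z$ with a prescribed value at one index.

Now let $A$ be independent with $|A|>\rho(x)$. Each member of $A$ is transverse
to a join of the others, so by the claim $A$ maps to an independent set of the
same size in the Dowling lattice. Hence $\bar a\not\leq\bar x$ for some
$a\in A$, and this $a$ is transverse to $x$.
\end{proof}

\begin{example}
Let $\Z/4$ act on a two-element set $T$ through its quotient of order two. Then
$N=\{0,1,3\}$, so $D_2(\Z/4,T)$ is not geometric. Thus \cite[Thm.~16.1]{bibby}
needs the hypothesis on $N$. This hypothesis holds for free actions and for
trivial actions, which include the examples drawn in \cite{bibby}.
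\end{example}

\end{document}
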